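\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\def\topdeg{{\rm top.tr.deg}}
\def\Topdeg{{\rm Top.tr.deg}}
\def\trdeg{{\rm tr.deg}}
\def\cha{{\rm char}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\veps{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A min-max theorem for topological transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin proved that in an extension of complete real-valued fields a topologically algebraically independent set is never larger than a generating set. We strengthen this inequality to a min-max theorem valid at any prescribed precision. An arbitrary set $X$ lies within distances $\rho(x)$ of a field of topological transcendence degree at most $n$ if and only if no $n+1$ of its elements are independent with margin $\rho$. We then test the remaining parts of Steinitz's theory. All countably generated extensions of $K$ have a topological transcendence basis if and only if the residual characteristic of $K$ is zero. In positive residual characteristic we construct a countably generated extension of infinite degree in which every independent set is finite, and extensions of degree $n$ with maximal independent sets of every size from $1$ to $n$. This answers several questions of Temkin.
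\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier work}
An \emph{analytic field} is a field complete with respect to a non-archimedean real valuation, possibly trivial. Let $L/K$ be an extension of such fields, and write $\gen{S}=\wh{K(S)^a}$ for $S\subseteq L$. Following \cite{T1}, the set $S$ is \emph{topgebraically independent} if $s\notin\gen{S\setminus\{s\}}$ for all $s\in S$, and \emph{topgebraically generating} if $L\subseteq\gen{S}$. A set with both properties is a \emph{topological transcendence basis}. The supremum of the sizes of independent sets is $\topdeg(L/K)$, and the least size of a generating set is $\Topdeg(L/K)$.

The main theorem of \cite{T1}, Theorem~3.2.1, is the inequality $|S|\le|T|$ for $S$ independent and $T$ generating. If $L/K$ is \emph{small}, that is, $\Topdeg(L/K)<\infty$, then a basis exists and the two degrees agree, see \cite[Theorem~3.2.3]{T1}. These facts are not formal, because in positive residual characteristic the exchange property fails by a theorem of Matignon and Reversat \cite{MR}, see also \cite{KT}.

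The closest later work is \cite{T2}. There Temkin proves that the two degrees agree when $\Topdeg(L/K)\le\aleph_0$ and that subextensions of small extensions are small. He also describes the complete algebraically closed subfields of $\gen{t}$.

\subsection{Motivation}

\subsubsection{Finite precision}
Independence of $S$ is measured by the distances $r_S(s)$ from $s$ to $\gen{S\setminus\{s\}}$. Temkin's proof only needs $T$ to generate $S$ up to errors smaller than these. It therefore bounds from below the degree of any field that passes near a given set. Our first question is whether this bound is exact.

\subsubsection{Steinitz's theorems}
The equality in \cite{T2} compares a supremum with a minimum and does not produce an infinite independent set. The best form of the main inequality one could hope for in countable degree is the existence of a basis. The examples without a basis in \cite{T1} rely on Zorn's lemma, and \cite[Remark~5.3.6]{T1} asks for a countable one. In addition, \cite[Remark~2.1.7]{T1} leaves open whether maximal independent sets exist and have cardinality $\topdeg(L/K)$.

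\subsection{Results and plan of the paper}

\subsubsection{The min-max theorem}
Let $X\subseteq L$ be any subset and $\rho\colon X\to[0,\infty)$ any function. Call $S\subseteq X$ \emph{$\rho$-independent} if $r_S(s)>\rho(s)$ for all $s\in S$. Theorem~\ref{mainth} states that the following are equivalent for every integer $n\ge0$:
\begin{itemize}
\item[(a)] $\rho$-independent subsets of $X$ have at most $n$ elements;
\item[(b)] some extension of $L$ contains an analytic field $E\supseteq K$ such that $\topdeg(E/K)\le n$ and each $x\in X$ has distance $d(x,E)\le\rho(x)$ from $E$.
\end{itemize}
The implication (b)$\Rightarrow$(a) is Temkin's argument, and the new content is the converse. If $X$ is finite then $E$ can be generated by a $\rho$-independent subset of $X$; for $\rho=0$ this is the existence of bases in small extensions. If $X$ is countable or $\cha(\wt K)=0$ then $E$ can be generated by $n$ elements. The proof occupies \S\ref{minmaxsec}, \S\ref{dersec} and \S\ref{endsec}.

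\subsubsection{Bases}
The hoped-for statement about countable degree is true exactly when $\cha(\wt K)=0$, see Theorem~\ref{basisth} and Corollary~\ref{iffcor}. For every $K$ with $\cha(\wt K)>0$, Theorem~\ref{minimalth} gives an extension $L/K$ with
$$\topdeg(L/K)=\Topdeg(L/K)=\aleph_0$$
all of whose proper complete algebraically closed subextensions are small. Thus $|S|<|T|$ for \emph{every} independent $S$ and generating $T$, although the two degrees coincide. In residual characteristic zero countability cannot be dropped, see Proposition~\ref{sphprop}. This answers \cite[Question~4.2.9(i)]{T1}.

\subsubsection{Maximal independent sets}
Theorem~\ref{maxth} complements the main inequality by a lower bound: a maximal independent set is at least as large as the Abhyankar rank of the extension. In positive residual characteristic all sizes between the two bounds can occur in a single small extension. Together with Proposition~\ref{sphprop}, this answers both parts of \cite[Remark~2.1.7]{T1} negatively.

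\subsubsection{Sources of the methods}
Perturbations are taken from \cite{T1}. Lemma~\ref{elimlem} is a version in several variables of the minimal degree argument in Kaplansky's theory of immediate extensions \cite{Ka}, compare \cite[\S3.2]{T2}. Theorem~\ref{basisth} imitates the construction of almost orthogonal bases in Banach spaces of countable type, see \cite{vR}. Series of $p$-power roots similar to those in \S\ref{rootsec} are used in \cite{KT} to construct non-surjective endomorphisms.

\section{Preliminaries}

\subsection{Terminology}

\subsubsection{The ambient field}
Fix an analytic field $K$. We work inside an algebraically closed, spherically complete extension $U$ of $K$ with $|U^\times|=\mathbf R_{>0}$. Every real-valued field embeds into a field of this kind, and we enlarge $U$ when necessary. For a subfield $F\subseteq U$ we denote by $F^a$, $\wh F$, $F^\circ$ and $\wt F$ its algebraic closure, completion, valuation ring and residue field. We put $d(x,F)=\inf_{c\in F}|x-c|$.

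A \emph{closed field} is a complete algebraically closed subfield of $U$ containing $K$. So $\gen{S}$ is the smallest closed field containing $S$, and $r_S(s)=d(s,K(S\setminus\{s\})^a)$. From now on, the words \emph{independent}, \emph{generating} and \emph{basis} have their topgebraic meaning over $K$, unless qualified by ``algebraically'' or ``transcendence''.

\subsubsection{Precision}
Given $X\subseteq U$ and $\rho\colon X\to[0,\infty)$, a field $E$ \emph{$\rho$-approximates} $X$ if $d(x,E)\le\rho(x)$ for all $x\in X$. Note that subsets of a $\rho$-independent set are $\rho$-independent.

\subsubsection{Ultrapowers}\label{ultrasec}
Let $\omega$ be an ultrafilter on an index set. Bounded families in $U$, modulo those with $\lim_\omega|z_N|=0$, form a field containing $U$, with the real valuation $\lim_\omega|z_N|$. We enlarge $U$ so that it contains this field and call the class of $(z_N)$ its \emph{ultralimit}. Polynomial equations and non-strict inequalities between absolute values pass to ultralimits.

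\subsection{Recollections}

\subsubsection{Perturbations}\label{pertsec}
Let $S$ be a finite independent set and $0<\alpha<1$. A set $S'=\{s'\}_{s\in S}$ is an \emph{$\alpha$-perturbation} of $S$ if $|s-s'|<\alpha r_S(s)$ for all $s$. We omit $\alpha$ when its value does not matter. By \cite[Theorem~3.1.9]{T1}, the map $s\mapsto s'$ then extends to an isometric $K$-isomorphism $\phi\colon K(S)\to K(S')$ with $|\phi(f)-f|<\alpha|f|$ for $f\neq0$.

All extensions of a valuation to an algebraic closure are conjugate, so $\phi$ extends to isometric isomorphisms $K(S)^a\to K(S')^a$ and $\gen S\to\gen{S'}$. In particular, $r_{S'}(s')=r_S(s)$. Hence $S'$ is independent, and so algebraically independent.

\subsubsection{Cut fields}
Let $k$ be a closed field with $\cha(\wt k)>0$, and let $x\notin k$ be such that $k(x)$ is non-trivially valued. By \cite[Theorem~3.1.13]{T2}, for each $0<\delta<d(x,k)$ there is a unique closed field $C_k(x,\delta)$ between $k$ and $\wh{k(x)^a}$ whose distance from $x$ is $\delta$. We omit $k$ from the notation when $k=\wh{K^a}$.

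\begin{lem}\label{cutlem}
A closed field $E\supseteq k$ with $d(x,E)<\delta$ contains $C_k(x,\delta)$.
\end{lem}
\begin{proof}
Put $C=C_k(x,\delta)$ and choose $x'\in E$ with $|x-x'|<\delta$. Then $x'$ is a perturbation of $x$ over $C$, so there is an isometric $C$-embedding of $\wh{C(x)^a}=\wh{k(x)^a}$ into $U$ taking $x$ to $x'$. Its image contains $C$ and equals $\wh{k(x')^a}\subseteq E$.
\end{proof}

\section{The min-max theorem}\label{minmaxsec}

\subsection{Polydiscs}

\subsubsection{Free sets of discs}\label{freesec}
A \emph{disc} is a closed disc in $U$ of positive radius. When $U$ is enlarged we keep its center and radius. For a family of discs $(B_i)_{i\in I}$ and $J\subseteq I$ put $B_J=\prod_{j\in J}B_j$. A finite set $J$ is \emph{free} if the coordinates of every point of $B_J$ are algebraically independent over $K$.

Suppose that $J$ is free and $B_j$ has center $x_j$ and radius $\rho_j$. Then the $x_j$ are distinct, and $S=\{x_j\}_{j\in J}$ satisfies $r_S(x_j)\ge\rho_j$, because $B_j$ does not meet $K(S\setminus\{x_j\})^a$.

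\subsubsection{Elimination of a coordinate}
A polynomial over $U^\circ$ with non-constant reduction has a zero with coordinates in $U^\circ$. In one variable this follows by factoring it. In general, one specializes all variables but one so that the reduction stays non-constant.

\begin{lem}\label{elimlem}
Let $k\subseteq U$ be a subfield and $B_J$ a finite product of discs. Let $P\in k[T_j:j\in J]$ have minimal total degree among non-zero polynomials with a zero in $B_J$, and let $a$ be such a zero. Choose $c_j\in U$ with $|c_j|$ equal to the radius of $B_j$, and write $P((a_j+c_ju_j)_j)=bQ(u)$, where $b\in U^\times$ and $Q$ has Gauss norm one. Then

(i) $\wt Q=\sum_j\wt Q_j(u_j)$ for additive polynomials $\wt Q_j$, not all zero.

(ii) If $\wt Q_j\ne0$ then for every $z\in B_{J\setminus\{j\}}$ the polynomial $P(z,T_j)$ is non-zero and has a root in $B_j$. This remains true after enlarging $U$.
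\end{lem}
\begin{proof}
Let $\partial_\mu$ be the Hasse derivative with multi-index $\mu\ne0$. By minimality, $\partial_\mu P$ either vanishes identically or has no zero in $B_J$. The same alternative holds for $\partial_\mu Q$ on the unit polydisc, so its reduction $\partial_\mu\wt Q$ is constant. Since $\wt Q(0)=0$, Taylor's formula gives
$$\wt Q(u+v)=\wt Q(u)+\sum_{\mu\ne0}(\partial_\mu\wt Q)(0)v^\mu=\wt Q(u)+\wt Q(v).$$
This proves (i). In (ii), substituting integral values for the other variables leaves a polynomial whose reduction is $\wt Q_j(u_j)$ plus a constant. This reduction is non-constant.
\end{proof}

\begin{prop}\label{discprop}
Let $(B_i)_{i\in I}$ be a family of discs.

(i) If $I$ is finite then there is a free $J\subseteq I$ such that every $z\in B_J$ extends to a point of $B_I$ with coordinates in $K(z)^a$.

(ii) If $I$ is countable and its free subsets have at most $n$ elements then, after enlarging $U$, there is $z\in B_I$ with $\trdeg(K(z)/K)\le n$.
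\end{prop}
\begin{proof}
Number the elements of $I$ by $1,2,\dots$. We define free sets $J_l\subseteq\{1,\dots,l\}$, starting with $J_0=\emptyset$. Put $A_l=J_{l-1}\cup\{l\}$. If $A_l$ is free, set $J_l=A_l$ and $P_l=0$. Otherwise, Lemma~\ref{elimlem} applied to $K$ and $B_{A_l}$ provides a polynomial $P_l$ and an index $j$, and we set $J_l=A_l\setminus\{j\}$.

In both cases, every point of $B_{J_l}$ extends to a zero of $P_l$ in $B_{A_l}$. Moreover, every zero of $P_l$ in $B_{A_l}$ is algebraic over the field generated by its $J_l$-coordinates, even after enlarging $U$. The set $J_l$ is free in the second case too. Indeed, an algebraically dependent point of $B_{J_l}$ would give a point of $B_{J_{l-1}}$ of transcendence degree less than $|J_l|=|J_{l-1}|$.

Solving the equations $P_N=0,\dots,P_1=0$ in this order, we extend any point of $B_{J_N}$ to their common zero in $B_{\{1,\dots,N\}}$. No conflict arises, since an index which has been removed never returns. By induction on $N$, any such common zero is algebraic over the field generated by its $J_N$-coordinates. This proves (i), and also (ii) for finite $I$.

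If $I$ is infinite, choose a common zero $z^{(N)}$ for each $N$. Let $z_i$ be the ultralimit of $z^{(N)}_i$ along a non-principal ultrafilter. Then $z\in B_I$ and all $P_l$ vanish at $z$. Hence $\trdeg(K(z_1,\dots,z_N)/K)\le|J_N|\le n$ for all $N$.
\end{proof}

\subsection{The theorem}

\begin{theor}\label{mainth}
Let $K$ be an analytic field, $X\subseteq U$ a subset, $\rho\colon X\to[0,\infty)$ a function and $n\ge0$ an integer. The following conditions are equivalent.
\begin{itemize}
\item[(a)] Every $\rho$-independent subset of $X$ has at most $n$ elements.
\item[(b)] After enlarging $U$, the set $X$ is $\rho$-approximated by a closed field $E$ with $\topdeg(E/K)\le n$.
\end{itemize}
When they hold, $E$ can be chosen as follows.

(i) If $X$ is finite then $E=\gen S$ for a $\rho$-independent set $S\subseteq X$.

(ii) If $X$ is countable or $\cha(\wt K)=0$ then $E=\gen T$ with $|T|\le n$.

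(iii) If $\cha(\wt K)>0$ and $K$ is non-trivially valued then $E$ is contained in every closed field that $\rho$-approximates $X$. In particular, $E\subseteq\gen X$.
\end{theor}
\begin{proof}
A finite $\rho$-independent set has a perturbation inside any field that $\rho$-approximates it. So (b) implies (a) by \S\ref{pertsec}. Assume now that (a) holds, and recall that $\topdeg(\gen T/K)\le|T|$ by the main inequality.

Let $X$ be finite. For $\veps>0$ apply Proposition~\ref{discprop}(i) to the discs with centers $x\in X$ and radii $\rho(x)+\veps$. We obtain $S_\veps\subseteq X$ which is $\rho$-independent by \S\ref{freesec} and satisfies $d(x,\gen{S_\veps})\le\rho(x)+\veps$ for all $x\in X$. One set $S$ occurs as $S_\veps$ for arbitrarily small $\veps$, and this proves (i).

Let $X$ be countable. For $x\in X$ and $m\ge1$ let $B_{x,m}$ have center $x$ and radius $\rho(x)+1/m$. By \S\ref{freesec} and (a), free sets of indices have at most $n$ elements. Take $z$ from Proposition~\ref{discprop}(ii) and let $T$ be a transcendence basis of $K(z)/K$. Then $\gen T$ is as required.

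Arbitrary sets $X$ and claim (iii) are treated in \S\ref{possec} when $\cha(\wt K)>0$. Arbitrary sets in residual characteristic zero are treated in \S\ref{endsec}.
\end{proof}

Taking $\rho$ constant gives an analogue of the Eckart--Young formula for the distance from a matrix to the matrices of rank at most $n$.

\begin{cor}
For any $X\subseteq U$ and $n\ge0$,
$$\min_{\topdeg(E/K)\le n}\ \sup_{x\in X}d(x,E)=\sup_{S\subseteq X,\ |S|=n+1}\ \min_{s\in S}r_S(s).$$
Here $E$ runs through closed fields in enlargements of $U$, and $\sup\emptyset=0$.
\end{cor}

\begin{rem}
Claim (ii) fails for uncountable $X$ when $\cha(\wt K)>0$. Indeed, by \cite[Theorem~5.3.5]{T1} there is an extension $L/K$ with $\topdeg(L/K)=1$ which is not small. It lies in no small extension by \cite[Theorem~2.3.2]{T2}, and one takes $X=L$ and $\rho=0$.
\end{rem}

\subsection{Positive residual characteristic}\label{possec}
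We finish the proof of Theorem~\ref{mainth} when $\cha(\wt K)>0$. Condition (a) is assumed throughout.

\subsubsection{The smallest approximating field}\label{smallestsec}
Suppose that there are a non-trivially valued closed field $k$ and a finite set $Y_0\subseteq X$ such that every closed field that $\rho$-approximates $Y_0$ contains $k$. If $K$ is non-trivially valued we take $k=\wh{K^a}$ and $Y_0=\emptyset$.

For $Y_0\subseteq Y\subseteq X$ let $E_Y$ be the closed field generated by $k$ and all $C_k(x,\delta)$ with $x\in Y$ and $\rho(x)<\delta<d(x,k)$. It $\rho$-approximates $Y$, and by Lemma~\ref{cutlem} it lies in every closed field that does so. If $Y$ is finite then claim (i) of the theorem gives $\topdeg(E_Y/K)\le n$. The filtered union of these fields is dense in $E_X$, so any finite independent subset of $E_X$ can be perturbed into one of them. Thus $\topdeg(E_X/K)\le n$, which proves (b) in this situation, and also (iii).

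\subsubsection{Trivially valued ground fields}
Let $K$ be trivially valued. Suppose first that $K(S)$ is non-trivially valued for some $\rho$-independent $S\subseteq X$. Choose $f\in K(S)$ with $0<|f|<1$, so that $d(f,K^a)=|f|$, and choose $\alpha<1$ with $\rho(s)<\alpha r_S(s)$ for all $s\in S$. A closed field $E$ that $\rho$-approximates $S$ contains an $\alpha$-perturbation of $S$, and hence $d(f,E)<\alpha|f|$. By Lemma~\ref{cutlem}, $E$ contains $k=C(f,\alpha|f|)$. The field $k$ has an element of absolute value $|f|$, so \S\ref{smallestsec} applies with $Y_0=S$.

In the remaining case, claim (i) shows that each finite $Y\subseteq X$ is $\rho$-approximated by a trivially valued closed field $F_Y$. Elements with $\rho(x)\ge1$ then satisfy $|x|\le\rho(x)$, so we may discard them. For $x\in Y$ there is now $z_x^Y\in F_Y$ with $|x-z^Y_x|\le\rho(x)$, because at most one element of $F_Y$ is at distance less than $1$ from $x$.

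Take an ultrafilter on the finite subsets of $X$ that contains each set $\{Y:x\in Y\}$, and let $z_x$ be the ultralimit of $z_x^Y$. Then $E=K(z_x:x\in X)^a$ is trivially valued and $\rho$-approximates $X$. If $n+1$ of the $z_x$ were algebraically independent, they would form an independent set with all radii equal to $1$. The corresponding elements $x$ would be its perturbation and hence $\rho$-independent, contrary to (a). So $\topdeg(E/K)\le\trdeg(E/K)\le n$.

\section{Residual characteristic zero}
In this section $\cha(\wt K)=0$.

\subsection{Bounded derivations}\label{dersec}
For a subfield $F\subseteq U$ and a derivation $\partial\colon F\to U$ put $\|\partial\|=\sup_{f\ne0}|\partial f|/|f|$. The next lemma is standard. It is the dual form of the part of \cite[\S4.2]{T1} that we need, and we include a proof to keep track of the norms.

\begin{lem}\label{derlem}
Assume that $\|\partial\|<\infty$.

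(i) The unique extension of $\partial$ to $F^a$ has the same norm.

(ii) If $F=F^a$ and $y\notin F$ then the extension to $F(y)$ with $\partial y=b$ has norm
$$\max\Bigl(\|\partial\|,\ \sup_{c\in F}\frac{|b-\partial c|}{|y-c|}\Bigr).$$

(iii) $\partial$ extends to a derivation $U\to U$ of the same norm.
\end{lem}
\begin{proof}
(i) Extending by continuity, we may assume that $F$ is complete. Let $F'\subseteq F^a$ be a maximal extension of $F$ on which the norm has not increased. It is henselian of residual characteristic zero, hence defectless. So if $F'\ne F^a$ then $\wt{F'}$ is not algebraically closed or $|F'^\times|$ is not divisible.

In the first case let $a$ be a root of a monic lift $f$ of an irreducible polynomial over $\wt{F'}$ of degree greater than one. Then $|a|=|f'(a)|=1$. In the second case take $a$ with $a^q\in F'^\times$ for a prime $q$ and $|a|\notin|F'^\times|$. In both cases, differentiating the equation of $a$ gives $|\partial a|\le\|\partial\||a|$. The power basis of $F'(a)/F'$ is orthogonal, so the norm does not increase on $F'(a)$, a contradiction.

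(ii) The group $F(y)^\times$ is generated by $F^\times$ and the elements $y-c$, and $f\mapsto\partial f/f$ is a homomorphism.

(iii) By Zorn's lemma and (i), it suffices to find a suitable $b$ in (ii). The balls $\{b:|b-\partial c|\le\|\partial\||y-c|\}$ meet pairwise, because $|\partial c-\partial c'|\le\|\partial\|\max(|y-c|,|y-c'|)$. They have a common point since $U$ is spherically complete.
\end{proof}

\begin{cor}\label{dercor}
For a closed field $E$ and $x\in U$, the distance $d(x,E)$ is the maximum of $|\partial x|$ over the $E$-derivations $\partial\colon U\to U$ with $\|\partial\|\le1$.
\end{cor}
\begin{proof}
For such $\partial$ and $c\in E$ we have $|\partial x|=|\partial(x-c)|\le|x-c|$. If $x\notin E$, extend the zero derivation of $E$ by parts (ii) and (iii) of the lemma, taking $|b|=d(x,E)$.
\end{proof}

\subsection{End of the proof of the min-max theorem}\label{endsec}
We reduce to the countable case by linear algebra.

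\begin{lem}\label{linlem}
Let $(v_i)_{i\in I}$ be a family in a non-archimedean seminormed $U$-vector space $V$. Assume that among any $n+1$ members one is at distance at most $1$ from the span of the others. Then there is a countable $I_0\subseteq I$ such that, for every $\lambda>1$, each $v_i$ is within $\lambda$ of a $U^\circ$-linear combination of $(v_l)_{l\in I_0}$.
\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ take $I_0=\emptyset$. The set $I$ is a countable union of sets of the form $\{i:\|v_i\|\le\|v_j\|\}$. So we may assume that the family has a longest member $v$, and that $\|v\|>1$.

We claim that the images of the other members in $V/Uv$ satisfy the hypothesis for $n-1$. Otherwise there are members $w_1,\dots,w_n$ and $1<\mu<\|v\|$ such that each $w_l$ is farther than $\mu$ from the span of $v$ and the other $w$'s. By the hypothesis for $n$, we have $\|v-\sum c_lw_l\|<\mu$ for some $c_l\in U$. This forces $|c_l|<1$ for all $l$. But then $\|v-\sum c_lw_l\|=\|v\|>\mu$, which proves the claim.

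Let $I_0$ be given by induction, and let $1<\lambda<\|v\|$. Each $v_i$ can be written as $\sum_{l\in I_0}c_lv_l+cv+e$ with $|c_l|\le1$ and $\|e\|\le\lambda$. Since $v$ is longest, $|c|\le1$. It remains to add the index of $v$ to $I_0$.
\end{proof}

Assume condition (a) of Theorem~\ref{mainth}. Give $V=\Omega_{U/K}$ the K\"ahler seminorm, which is the largest non-archimedean seminorm with $\|df\|\le|f|$ for all $f\in U$. If $c\in K(A)^a$ then $dc$ lies in the span of $dA$. So the distance from $dx$ to this span is at most $d(x,K(A)^a)$.

For $x\in X$ and $m\ge1$ put $v_{x,m}=dx/a_{x,m}$, where $|a_{x,m}|=\rho(x)+1/m$. Members with the same $x$ are proportional, so by (a) this family satisfies the hypothesis of Lemma~\ref{linlem}. Let $X_0$ be the countable set of elements $x$ that occur in the resulting $I_0$. By the countable case of the theorem, in an enlargement $U'$ of $U$ there is a field $E=\gen T$ with $|T|\le n$ that $\rho$-approximates $X_0$.

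An $E$-derivation $\partial$ of $U'$ with $\|\partial\|\le1$ induces a linear map $\ell\colon V\to U'$ of norm at most one. By Corollary~\ref{dercor}, $|\ell(v_i)|\le1$ for $i\in I_0$. By the choice of $I_0$ the same bound holds for all $i$, that is, $|\partial x|\le\rho(x)$ for all $x\in X$. Using the corollary again, we see that $E$ $\rho$-approximates $X$. This completes the proof of Theorem~\ref{mainth}.

\subsection{Countable bases}

\begin{theor}\label{basisth}
If $\cha(\wt K)=0$ and $\Topdeg(L/K)\le\aleph_0$ then $L/K$ has a basis.
\end{theor}
\begin{proof}
Choose a finite or infinite generating sequence $y_1,y_2,\dots$ in $L$ with $y_n\notin\gen{y_1,\dots,y_{n-1}}$. Put $k_n=K(y_1,\dots,y_n)$ and $F_n=k_n^a$. Fix $\lambda_n>1$ with $\prod\lambda_n<\infty$. We first find $s_n\in k_n$ such that
$$F_n=F_{n-1}(s_n)^a,\qquad 0<|s_n|\le\lambda_nd(s_n,F_{n-1}).$$

Let $r=d(y_n,F_{n-1})$ and let $B$ be the disc with center $y_n$ and radius $\lambda_nr$. It meets $F_{n-1}$, so Lemma~\ref{elimlem} applies to $k_{n-1}$ and $B$ and gives $P$, $b$ and $Q$. In characteristic zero the additive polynomial $\wt Q$ is linear, hence $Q$ is an isometric bijection of $U^\circ$. Put $s_n=P(y_n)$, so that $|s_n|\le|b|$. Any $c\in F_{n-1}$ with $|c|\le|b|$ equals $P(z)$ for some $z\in B\cap F_{n-1}$, and
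$$|s_n-c|=|b||y_n-z|/(\lambda_nr)\ge|b|/\lambda_n.$$
If $|c|>|b|$ then $|s_n-c|>|b|$. So $s_n$ is as required, and $S=\{s_n\}\subseteq L$ is generating.

Fix $i$. Let $\partial$ be the $K$-derivation of $\bigcup_nF_n$ with $\partial s_i=1$ and $\partial s_n=0$ for $n\ne i$. It is bounded on $F_i$ by Lemma~\ref{derlem}. For $n>i$ and $c\in F_{n-1}$ we have $|c|\le\lambda_n|s_n-c|$. By the same lemma, passing from $F_{n-1}$ to $F_n$ multiplies the norm of $\partial$ by at most $\lambda_n$. Hence $\partial$ is bounded. It vanishes on $K(S\setminus\{s_i\})^a$, and so $r_S(s_i)\ge\|\partial\|^{-1}>0$.
\end{proof}

\section{Pathologies}

\subsection{Approximate $p$-power roots}\label{rootsec}
In this subsection $\cha(K)=p>0$.

\subsubsection{Function fields of curves}
In a function field over an algebraically closed field, only constants have $p$-power roots of all orders. In dimension one this has a metric analogue.

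\begin{lem}\label{curvelem}
Let $E\subseteq F\subseteq U$ be fields such that $E=E^a$ and $F/E$ is finitely generated of transcendence degree at most one. Let $x\in F$ and $\delta>0$. If for arbitrarily large $g$ there is $y\in F$ with $|x-y^{p^g}|\le\delta$, then $d(x,E)\le\delta$.
\end{lem}
\begin{proof}
Otherwise choose $a\in U$ with $\delta<|a|<d(x,E)$, and note that $F/E(x)$ is finite. Give $U(u)$ the Gauss valuation and extend it to an algebraic closure $M$. Since $|x+au-c|=|x-c|$ for all $c\in E$, there is an isometric $E$-embedding $\sigma\colon F\to M$ with $\sigma(x)=x+au$. The compositum $N=U(u)\sigma(F)$ is finite over $U(u)$. For $y$ and $g$ as in the statement,
$$|au-(\sigma y-y)^{p^g}|=|\sigma(x-y^{p^g})-(x-y^{p^g})|\le\delta<|a|.$$
So the reduction of $(\sigma y-y)/a^{1/p^g}\in N$ is a $p^g$-th root of $\wt u$. It follows that $p^g\le[\wt N:\wt U(\wt u)]\le[N:U(u)]$, which fails for large $g$.
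\end{proof}

\subsubsection{A lacunary series}\label{seriessec}
Let $Z$ be a non-empty finite tuple in $U$, and let $z_1,z_2,\dots$ be the sequence obtained by repeating it periodically. Put $q_m=p^{m^2}$ and $R=\max(1,\max_m|z_m|)$. Let $D(Z)$ be the set of $w\in U$ such that
$$\Bigl|w-\sum_{m=1}^Mz_m^{1/q_m}\Bigr|\le R^{1/q_{M+1}}\qquad\text{for all }M\ge0.$$
These inequalities define nested discs whose radii tend to $1$. Since $U$ is spherically complete, $D(Z)$ is a disc of radius $1$. If the entries of $Z$ are changed by elements of $U^\circ$ then neither $R$ nor $D(Z)$ changes.

\begin{lem}\label{serieslem}
Let $w\in D(Z)$, and let $E\subseteq U$ be an algebraically closed field with $\trdeg(E(Z,w)/E)\le1$. Then $d(z,E)\le1$ for every entry $z$ of $Z$.
\end{lem}
\begin{proof}
The element $y_M=(w-\sum_{m<M}z_m^{1/q_m})^{q_{M-1}}$ lies in $E(Z,w)$, and
$$\bigl|y_M^{q_M/q_{M-1}}-z_M\bigr|=\Bigl|w-\sum_{m\le M}z_m^{1/q_m}\Bigr|^{q_M}\le R^{q_M/q_{M+1}}.$$
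The right-hand side tends to $1$, while $q_M/q_{M-1}=p^{2M-1}$. Since $z=z_M$ for infinitely many $M$, Lemma~\ref{curvelem} applies to $z$ with any $\delta>1$.
\end{proof}

\subsubsection{Adding one variable}
We can now raise the degree by one so that every subfield of codimension one almost contains the old variables.

\begin{prop}\label{stepprop}
Let $t=(t_1,\dots,t_n)$, $n\ge1$, be independent, with $K(t)$ non-trivially valued, and let $0<\veps<\min_ir_t(t_i)$. Then there is $w\in U$ such that

(i) $(t,w)$ is independent and $\gen{t,w}/\gen t$ is immediate;

(ii) if $K\subseteq E\subseteq K(t,w)^a$, $E=E^a$ and $\trdeg(E/K)=n$, then $d(t_i,E)<\veps$ for all $i$.
\end{prop}
\begin{proof}
Choose $\pi\in K(t)^\times$ with $2|\pi|\max(1,|t_1|,\dots,|t_n|)<\min(1,\veps)$. Put
$$Z=(1/\pi,\ t_1/\pi,\ \dots,\ t_n/\pi)$$
and take any $w\in D(Z)$. For every subfield $E\subseteq U$,
\begin{equation}\label{scale}
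\text{if $d(z,E)\le1$ for all $z\in Z$, then $d(t_i,E)<\veps$ for all $i$.}
\end{equation}
Indeed, choose $e_0,e_i\in E$ within $2$ of $1/\pi$ and $t_i/\pi$, respectively. Then $|e_0|=1/|\pi|$ and
$$|t_i-e_i/e_0|=|\pi|\,|t_i(e_0-1/\pi)-(e_i-t_i/\pi)|\le2|\pi|\max(1,|t_i|)<\veps.$$
Claim (ii) follows from \eqref{scale} and Lemma~\ref{serieslem}.

By \S\ref{pertsec} there is $0<\eta<\veps$ with the following property. If $|t'_i-t_i|\le\eta$ for all $i$, then $t'$ is algebraically independent, and the isomorphism $K(t)\to K(t')$ takes $Z$ to a tuple $Z'$ congruent to $Z$ modulo $U^\circ$. We claim that $D(Z)$ does not meet $K(t')^a$ for any such $t'$.

Suppose that $w'\in D(Z)\cap K(t')^a$, and put $E=K(t'_2,\dots,t'_n)^a$. Since $D(Z)=D(Z')$, Lemma~\ref{serieslem} shows that the entries of $Z'$, and hence those of $Z$, are at distance at most $1$ from $E$. By \eqref{scale} there is $t''_1\in E$ with $|t_1-t''_1|<\veps$. Then $(t''_1,t'_2,\dots,t'_n)$ is an algebraically dependent perturbation of $t$, which is impossible.

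Thus the discs with centers $t_1,\dots,t_n,w$ and radii $\eta,\dots,\eta,1$ form a free set, and $(t,w)$ is independent by \S\ref{freesec}. Taking $t'=t$ we also get $|w-c|>1$ for all $c\in K(t)^a$, whereas the partial sums of the series show that $d(w,K(t)^a)\le1$. So this distance is not attained. Therefore $K(t)^a(w)$ is an immediate extension of $K(t)^a$, and so is its completed algebraic closure.
\end{proof}

\subsection{A minimal extension of infinite degree}

\begin{theor}\label{minimalth}
Assume that $\cha(\wt K)=p>0$. Let $F$ be a non-trivially valued closed field with $\Topdeg(F/K)=e$, where $1\le e<\infty$. Then there are closed fields $F=L_e\subset L_{e+1}\subset\cdots$, immediate over $F$, with $\Topdeg(L_n/K)=n$, whose completed union $L$ has the following properties.

(i) Every closed field $E\subsetneq L$ is small over $K$.

(ii) $\topdeg(L/K)=\Topdeg(L/K)=\aleph_0$, but every independent subset of $L$ is finite. In particular, $L/K$ has no basis.

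(iii) For each $m\ge e$, some set of $m$ elements of $L_m$ is a maximal independent subset of $L$.
\end{theor}
\begin{proof}
Claim (ii) follows from the rest. Indeed, $L$ is countably generated and contains arbitrarily large finite independent sets. If $S\subset L$ were infinite and independent and $s\in S$, then $\gen{S\setminus\{s\}}$ would be a proper closed subfield, not small by the main inequality. In Steps 1--4 we assume that $\cha(K)=p$.

\emph{Step 1. The construction.} Choose generators $t_1,\dots,t_e$ of $F$. The field $K(t_1,\dots,t_e)$ is non-trivially valued. Passing to another transcendence basis of this field, we may assume that $K(t_1)$ is non-trivially valued. The generators are independent because their number is minimal.

Given independent $t=(t_1,\dots,t_n)$ with $n\ge e$, choose $0<\veps_n<\min_ir_t(t_i)$, with $\veps_n\le\veps_{n-1}/2$ if $n>e$. Let $t_{n+1}$ be the element given by Proposition~\ref{stepprop} for $t$ and $\veps_n$. Put $A_n=K(t_1,\dots,t_n)^a$, $L_n=\wh{A_n}$, $A=\bigcup_nA_n$ and $L=\wh A$. Then $L_n/F$ is immediate and $\Topdeg(L_n/K)=n$.

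\emph{Step 2. Let $m\ge e$, and let $E$ be an algebraically closed field with $K\subseteq E\subseteq A$ and $\trdeg(E/K)\ge m$. Then $d(t_i,E)<\veps_m$ for all $i\le m$.}

Shrinking $E$, we may assume that $\trdeg(E/K)=m$ and $E\subseteq A_N$ for some $N\ge m$. We use induction on $N$. If $N=m$ then $E=A_m$ and there is nothing to prove.

If $N>m$, choose an algebraically closed field $E'$ between $E$ and $A_N$ with $\trdeg(E'/K)=N-1$. By Proposition~\ref{stepprop}(ii) there are $t'_1,\dots,t'_{N-1}\in E'$ with $|t_i-t'_i|<\veps_{N-1}$. They form a perturbation of $t_1,\dots,t_{N-1}$, and hence a transcendence basis of $E'/K$. So there is an isometric $K$-isomorphism $\phi\colon A_{N-1}\to E'$ with $\phi(t_i)=t'_i$. By induction,
$$d(t'_i,E)=d(t_i,\phi^{-1}(E))<\veps_m\qquad(i\le m).$$
Since $\veps_{N-1}\le\veps_m$, the claim follows.

\emph{Step 3. Proof of (i).} Let $E\subsetneq L$ be closed. Choose $i$ with $t_i\notin E$, and then $m\ge\max(i,e)$ with $\veps_m<d(t_i,E)$. We claim that $\topdeg(E/K)\le m$.

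Otherwise $E$ contains an independent set $Y_0$ with $m+1$ elements. Let $Y\subseteq Y_0$ be minimal such that $Y_0\subseteq\gen{Y\cup\{t_i\}}$. Since $t_i\notin\gen Y$, the minimality implies that $Y\cup\{t_i\}$ is independent. The main inequality gives $|Y|\ge m$. Perturb $Y\cup\{t_i\}$ to a set $Y'\cup\{t_i\}$ with $Y'\subset A$. Then $\trdeg(K(Y')/K)\ge m$ and
$$d(t_i,K(Y')^a)=d(t_i,K(Y)^a)\ge d(t_i,E)>\veps_m,$$
contradicting Step 2.

If $E$ is trivially valued then $\trdeg(E/K)=\topdeg(E/K)$ and we are done. Otherwise, by \cite[Corollary~2.1.5]{T2} it suffices to show that $E$ is countably generated. Each $E\cap L_n$ is small by \cite[Theorem~2.3.2]{T2}, so it is enough to check that $\bigcup_n(E\cap L_n)$ is dense in $E$. Let $y\in E\setminus\wh{K^a}$ with $|y|>1$, and let $0<\delta<d(y,K^a)$. By Lemma~\ref{cutlem}, $C(y,\delta)\subseteq E\cap L_n$ for large $n$. Letting $\delta\to0$, we see that $y$ is in the closure of the union. Every element of $E$ is a difference of two elements of absolute value greater than $1$, and density follows.

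\emph{Step 4. Proof of (iii).} By the choice of $\veps_m$, there is $x\in C(t_1,\veps_m)$ such that $S=\{x,t_2,\dots,t_m\}$ is a perturbation of $\{t_1,\dots,t_m\}$. So $S\subset L_m$ is independent. Suppose that $S\cup\{y\}$ is independent for some $y\in L\setminus S$. Perturbing $y$ alone, we may assume that $y\in A$. Step 2 applies to $K(t_2,\dots,t_m,y)^a$ and shows that its distance from $t_1$ is less than $\veps_m$. By Lemma~\ref{cutlem}, $x\in\gen{t_2,\dots,t_m,y}$, a contradiction.

\emph{Step 5. Mixed characteristic.} We may replace $K$ by $\wh{K^a}$. Tilting, $E\mapsto E^\flat=\varprojlim_{x\mapsto x^p}E$, is an equivalence between algebraically closed analytic extensions of $K$ and those of the field $K^\flat$ of characteristic $p$. It preserves value groups and residue fields, see \cite[Lemma~3.4, Theorems~3.7 and 5.2, Lemma~5.21]{Sch}.

For such an extension $M/K$ let $x\mapsto x^\sharp$ be the projection $M^\flat\to M$ to the initial term. It is surjective. If $E\subseteq M$ is closed then $x\in E^\flat$ if and only if $x^\sharp\in E$, because $E$ contains all $p$-power roots of its elements. Hence tilting matches the closed field generated by a family in $M^\flat$ with the one generated by its image in $M$. It therefore preserves independent families, their maximality, and generating families. It remains to apply Steps 1--4 to $F^\flat/K^\flat$ and untilt.
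\end{proof}

\begin{cor}\label{iffcor}
For an analytic field $K$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] Every extension $L/K$ with $\Topdeg(L/K)\le\aleph_0$ has a basis.
\item[(b)] Every extension $L/K$ with $\Topdeg(L/K)=\aleph_0$ contains an infinite independent set.
\item[(c)] $\cha(\wt K)=0$.
\end{itemize}
\end{cor}
\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Theorem~\ref{basisth}. If (c) fails then so does (b): apply Theorem~\ref{minimalth} to $F=\gen t$, where $K(t)$ has the Gauss valuation of radius $1/2$.
\end{proof}

\begin{rem}
We have not found an intrinsic criterion for an individual countably generated extension of positive residual characteristic to have a basis.
\end{rem}

\subsection{Maximal independent sets}

\subsubsection{Cardinality}
The \emph{Abhyankar rank} of $L/K$ is
$$a(L/K)=\trdeg(\wt L/\wt K)+\dim_{\mathbf Q}\bigl((|L^\times|/|K^\times|)\otimes\mathbf Q\bigr).$$
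Abhyankar's inequality gives $a(\gen S/K)\le|S|$ for every set $S$.

\begin{theor}\label{maxth}
(i) Every maximal independent subset $S$ of an extension $L/K$ satisfies
$$a(L/K)\le|S|\le\Topdeg(L/K).$$

(ii) Let $\cha(\wt K)>0$ and $1\le e\le n<\infty$. Then there is an extension $L/K$ with $a(L/K)=e$ and $\Topdeg(L/K)=n$ that has maximal independent subsets of each cardinality $e,e+1,\dots,n$.
\end{theor}
\begin{proof}
(i) The upper bound is the main inequality. Suppose that $|S|<a(L/K)$. Then there is $u\in L^\times$ such that either $|u|\notin|\gen S^\times|$, or $|u|=1$ and $\wt u$ is not in the residue field of $\gen S$. In both cases $u\notin\gen S$ and $|\sum a_ju^j|=\max|a_j||u|^j$ for all $a_j\in\gen S$.

Let $s\in S$, put $E=\gen{S\setminus\{s\}}$, and let $|c-s|<d(s,E)$. Factoring a non-zero $P\in E[T]$ into linear terms gives $|P(c)-P(s)|<|P(s)|$. So for $P_j\in E[T]$, not all zero,
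$$\Bigl|\sum_jP_j(c)u^j\Bigr|=\max_j|P_j(s)||u|^j>0.$$
Thus $c\notin E(u)^a$, and $d(s,E(u)^a)\ge d(s,E)>0$. Hence $S\cup\{u\}$ is independent, contradicting maximality.

(ii) Give $K(t_1,\dots,t_e)$ the Gauss valuation with all radii $1/2$ and put $F=\gen{t_1,\dots,t_e}$. Then $a(F/K)=\Topdeg(F/K)=e$. The field $L_n$ of Theorem~\ref{minimalth} is as required.
\end{proof}

\subsubsection{Existence}
Finally, we show that Theorem~\ref{basisth} needs its countability assumption. In positive residual characteristic, compare \cite[Theorem~5.3.2]{T1}.

\begin{prop}\label{sphprop}
Let $L$ be a non-trivially valued, spherically complete closed field which is not small over $K$. Then $L/K$ has no basis. If $\cha(\wt K)=0$ then it has no maximal independent subset either.
\end{prop}
\begin{proof}
A basis $S$ would be infinite. Choose distinct $s_1,s_2,\ldots\in S$ and put $F_n=\gen{S\setminus\{s_m:m>n\}}$. These fields strictly increase and their union is dense in $L$. Dropping initial terms, we may assume that $F_0$ is non-trivially valued, so its value group is dense. Translating $s_n$ by an element of $F_{n-1}$ and rescaling, we find $z_n\in F_n$ with
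$$1+\tfrac1{n+1}<d(z_n,F_{n-1})\le|z_n|<1+\tfrac1n.$$
By spherical completeness, some $w\in L$ satisfies $|w-z_1-\dots-z_n|\le1+\frac1{n+1}$ for all $n$. Then $d(w,F_{n-1})=d(z_n,F_{n-1})>1$ for all $n$, contradicting density.

Now let $\cha(\wt K)=0$ and let $S\subset L$ be independent. Since $S$ is not a basis, there is $y\in L\setminus\gen S$. By Corollary~\ref{dercor} there is a bounded $\gen S$-derivation $\partial$ of $U$ with $\partial y=1$. Likewise, for each $s\in S$ there is a bounded $\gen{S\setminus\{s\}}$-derivation $\partial_s$ with $\partial_ss=1$. The bounded $K$-derivation $\partial_s-(\partial_sy)\partial$ vanishes on $(S\setminus\{s\})\cup\{y\}$, hence on the closed field generated by this set, but not at $s$. So $S\cup\{y\}$ is independent and $S$ is not maximal.
\end{proof}

\end{document}
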